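\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=6.3in,textheight=8.7in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{question}{Question}

\title{The Order of $\tau$-critical and Uniquely $K_r^{(k)}$-saturated Hypergraphs of Large Uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph is \emph{$\tau$-critical} if deleting any edge lowers its transversal number. We show that there is an absolute constant $k_0$ such that, for all $k\ge k_0$ and all $t\ge2$, the maximum number of non-isolated vertices of a $k$-uniform $\tau$-critical hypergraph with transversal number $t$ is exactly
\[
p\binom{k+t-1-p}{t-1}+k+t-1-p,\qquad\text{where } p=\lceil k/t\rceil .
\]
The problem goes back to Erd\H{o}s and Gallai. For $t\ge k$ the formula says that a construction of Gy\'arf\'as, Lehel and Tuza is optimal, which answers a 1985 question of Tuza for all large $k$. We also show that every order from $k+t$ up to the maximum is attained by a uniquely $\tau$-critical hypergraph. This determines, for $k\ge k_0$, all $r$ and $n$ for which there is a primitive uniquely $K_r^{(k)}$-saturated hypergraph on $n$ vertices, as asked by Gy\'arf\'as, Hartke and Viss. The upper bound combines a matching argument that lowers the uniformity by one with a stability theorem for Bollob\'as's set-pair inequality.
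\end{abstract}

\section{Introduction}

Let $K_r^{(k)}$ be the complete $k$-uniform hypergraph of order $r$. A $k$-uniform hypergraph is \emph{uniquely $K_r^{(k)}$-saturated} if it is $K_r^{(k)}$-free and the addition of any missing edge creates exactly one $K_r^{(k)}$. It is \emph{primitive} if every vertex lies in a missing edge. Unique saturation was introduced for cycles by Cooper, Lenz, LeSaulnier, Wenger and West~\cite{CLLWW}, studied for cliques by Hartke and Stolee~\cite{HS}, and carried over to hypergraphs by Gy\'arf\'as, Hartke and Viss~\cite{GHV}. Writing $n$ for the order and $\ell=n-r$, the last authors found the possible values of $n$ when $\ell=1$. They asked for the possible values in general \cite[Question~2]{GHV}.

Passing to the complement turns the upper end of this range into a much older problem. A \emph{transversal} of a hypergraph $H$ is a set meeting all of its edges, and $\tau(H)$ is the least size of one. The hypergraph is \emph{$\tau$-critical} if $\tau(H-e)<\tau(H)$ for every edge $e$. Let $v_{\max}(k,t)$ be the largest order of a $k$-uniform $\tau$-critical hypergraph with $\tau=t$ and without isolated vertices. Erd\H{o}s and Gallai~\cite{EG} proved in 1961 that $v_{\max}(2,t)=2t$. The case $k=3$ was taken up by Szemer\'edi and Petruska~\cite{SP}, and K\'ezdy and Lehel~\cite{KL} showed that $v_{\max}(3,t)=(1/2+o(1))t^2$. In general, a construction of Gy\'arf\'as, Lehel and Tuza~\cite{GLT} and a theorem of Tuza~\cite{Tuza89} give
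\begin{equation}\label{eq:old}
\binom{k+t-2}{k-1}+k+t-2\ \le\ v_{\max}(k,t)\ <\ \binom{k+t-1}{k-1}+\binom{k+t-2}{k-1}.
\end{equation}
Tuza~\cite{Tuza85} asked whether the lower bound is exact for $t\ge k$, or at least asymptotically sharp.

The closest earlier work is that of Iarovikova, Kupavskii, Liu, Lobatskii and Shubin~\cite{IKLLS}. They determined asymptotically the largest ground set of a set-pair system, and deduced the asymptotic value of $v_{\max}(k,t)$ for $t\le k+1$ as $k\to\infty$. This leaves out almost all of the range in Tuza's question. There is a real obstacle here: when $t$ is much larger than $k$, general set-pair systems can have far more vertices than $\tau$-critical hypergraphs.

We determine $v_{\max}(k,t)$ exactly for all large $k$, with no restriction on $t$. Put
\[
f(k,\ell)=p\binom{k+\ell-p}{\ell}+k+\ell-p,\qquad\text{where } p=\left\lceil\frac{k}{\ell+1}\right\rceil .
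\]
Our main result (Theorem~\ref{thm:main}) is that $v_{\max}(k,\ell+1)=f(k,\ell)$ for all $k\ge k_0$ and $\ell\ge1$, where $k_0$ is an absolute constant. In particular the lower bound in \eqref{eq:old} is exact for all $t\ge k\ge k_0$. Together with two constructions, this answers the question of~\cite{GHV} for large uniformity (Theorem~\ref{thm:saturated}): if $k_0\le k<r<n$, then a primitive uniquely $K_r^{(k)}$-saturated hypergraph of order $n$ exists if and only if $n\le f(k,n-r)$.

The constructions, which work for every $k\ge4$, are in Section~\ref{sec:constr}. Section~\ref{sec:reduction} removes the obstacle mentioned above. It bounds the order of a $k$-uniform $\tau$-critical hypergraph by the number of pairs plus the number of vertices on one side of a set-pair system of uniformity $k-1$. Section~\ref{sec:stability} shows that each vertex of a set-pair system outside a small core costs a definite amount in Bollob\'as's inequality. Several ideas there come from~\cite{IKLLS}, and we indicate them where they occur. What makes an exact result possible is that all our error terms are proportional to the \emph{deficiency} in Bollob\'as's inequality, so that they vanish on the extremal examples. Section~\ref{sec:main} completes the proof.

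\section{Uniquely $\tau$-critical Hypergraphs of Every Order}\label{sec:constr}

We write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$, and say that a set \emph{misses} another if they are disjoint. A $\tau$-critical hypergraph $H$ is \emph{uniquely $\tau$-critical} if each $H-e$ has only one minimum transversal. The link with saturation is as follows.

\begin{theorem}[Gy\'arf\'as, Hartke and Viss {\cite[Theorem~3]{GHV}}]\label{thm:dictionary}
A $k$-uniform hypergraph of order $n$ is primitive uniquely $K_r^{(k)}$-saturated if and only if its missing edges form a uniquely $\tau$-critical hypergraph with $\tau=n-r+1$ and without isolated vertices.
\end{theorem}

Given $k$ and $\ell$, let $g_p=p\binom{k+\ell-p}{\ell}$ and $f_p=g_p+k+\ell-p$ for $0\le p\le k$. We have
\begin{equation}\label{eq:difference}
g_{p+1}-g_p=\frac{k-p(\ell+1)}{k+\ell-p}\binom{k+\ell-p}{\ell}.
\end{equation}
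Hence both integer sequences are nondecreasing up to $p^*=\lceil k/(\ell+1)\rceil$ and nonincreasing afterwards. Thus $f(k,\ell)=\max_p f_p$, and in particular $f(k,1)=\lfloor (k+2)^2/4\rfloor$.

The two constructions below extend the double star and the Johnson graph construction of \cite[Theorems~2 and~6]{GHV}. The largest example they give is the known one from~\cite{GLT,Tuza85}.

\begin{theorem}\label{thm:existence}
Let $k\ge4$, $\ell\ge1$ and $k+\ell<n\le f(k,\ell)$. Then there is a uniquely $\tau$-critical $k$-uniform hypergraph of order $n$ with $\tau=\ell+1$ and without isolated vertices.
\end{theorem}

\begin{proof}
The case $\ell=1$ is \cite[Theorem~8]{GHV}, so let $\ell\ge2$. For each hypergraph we need to check that every $\ell$-set misses an edge, and that for every edge $e$ exactly one $\ell$-set misses $e$ and no other edge.

First let $1\le s\le k-3$. Take disjoint sets $K,Y,W,Z$ with
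\[
|K|=k-s-1\ge2,\qquad |Y|=\ell+1,\qquad |W|=s,\qquad s\le|Z|\le s(\ell+1),
\]
and put $S=K\cup Y\cup W$, so that $|S|=k+\ell$. Cover $Z$ by $s$-subsets $Z_y$, $y\in Y$, with repetitions allowed. The edges are the $k$-subsets of $S$ that do not contain $K$, and the sets $e_y=K\cup\{y\}\cup Z_y$. No vertex is isolated.

Let $T$ be an $\ell$-set. If $T\not\subseteq S$, then $|S\setminus T|\ge k+1$, and $T$ misses at least two edges inside $S$ because $|K|\ge2$. If $T\subseteq S$ meets $K$, it misses only the edge $S\setminus T$. If $T\subseteq Y\cup W$, it misses exactly the edges $e_y$ with $y\in Y\setminus T$. There is at least one of these, and exactly one precisely when $T\subseteq Y$. So the hypergraph is as required. Varying $s$ and $|Z|$ gives every order from $k+\ell+1$ to $k+\ell+(k-3)(\ell+1)$, and the latter is at least $2(k+\ell-1)-1$.

Next let $1\le p\le p^*$. Put $j=k-p\ge2$, and let $S$ be a set of size $N=j+\ell$. Call a coloring of the $j$-subsets of $S$ \emph{proper} if sets sharing $j-1$ elements get different colors. Coloring by the sum modulo $N$ is proper~\cite{GS}. By splitting color classes, we can use any number of colors from $N$ to $\binom Nj$. Take $p$ proper colorings with disjoint sets of colors, regard the colors as new vertices, and let each $j$-subset of $S$ form an edge with its $p$ colors.

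An $\ell$-subset $T$ of $S$ misses just the edge containing $S\setminus T$. If an $\ell$-set $T$ contains $s\ge1$ colors, then $|S\setminus T|=j+s$. Each color appears on at most $\binom{j+s}{j-1}/j=\binom{j+s}{j}/(s+1)$ subsets of $S\setminus T$. Hence $T$ misses at least $\binom{j+s}{j}/(s+1)>1$ edges, as required.

This gives every order from $(p+1)N$ to $f_p$. For $p=1$ the interval starts at $2(k+\ell-1)$. For $p<p^*$ we have $N\ge5$, so $f_p\ge p\binom N2+N\ge(p+2)(N-1)$, and the interval reaches the one for $p+1$.
\end{proof}

\section{Lowering the Uniformity}\label{sec:reduction}

A \emph{set-pair system} is a family of pairs of finite sets $(A_i,B_i)$, $1\le i\le m$, in which $A_i\cap B_j=\emptyset$ if and only if $i=j$. The \emph{weight} of a pair is
\[
w_i=\binom{|A_i|+|B_i|}{|A_i|}^{-1}.
\]
In a uniformly random ordering of the vertices, this is the probability of the event $E_i$ that all of $B_i$ precedes all of $A_i$. These events are pairwise disjoint, which gives the familiar proof of the following inequality.

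\begin{theorem}[Bollob\'as~\cite{Bollobas}]\label{thm:bollobas}
The weights in a set-pair system sum to at most $1$.
\end{theorem}

If $H$ is $\tau$-critical with $\tau(H)=\ell+1$, we write $T_e$ for a minimum transversal of $H-e$. It has size $\ell$ and misses $e$, so the pairs $(e,T_e)$ form a set-pair system. The next theorem extracts a more useful one. Its proof uses alternating trees and blossoms in the manner of Edmonds~\cite{Edmonds}. It also uses the exchange argument behind the lemma on strongly stable sets in~\cite{GLT}, and Tuza's device of replacing private vertices in transversals~\cite{Tuza85}.

\begin{theorem}\label{thm:reduction}
Let $k\ge2$, and let $H$ be a $k$-uniform $\tau$-critical hypergraph of order $n$ with $\tau(H)=\ell+1$ and without isolated vertices. Then there is a set-pair system with $m$ pairs such that $|A_i|=k-1$ and $|B_i|=\ell$ for all $i$, and
\[
n\le m+\Bigl|\bigcup_i A_i\Bigr| .
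\]
\end{theorem}

\begin{proof}
Given a family $\mathcal E$ of edges of $H$, call a vertex \emph{private} if it lies in exactly one member of $\mathcal E$, and \emph{exposed} if it lies in none. Call $\mathcal E$ \emph{good} if one can choose a private vertex $x_e$ in each member $e$ so that the sets $e-x_e$ are distinct. Call it \emph{optimal} if it is good and its union is as large as possible.

\medskip\noindent\textit{Claim. If $\mathcal E$ is optimal and $z$ is exposed, then every edge $e'$ containing $z$ has the form $e-y+z$, where $e\in\mathcal E$ and $y$ is a private vertex of $e$.}
\medskip

Add $e'$ to $\mathcal E$, and then delete members having no private vertex, one at a time. Only members with $x_e\in e'$ can be deleted, and the resulting family has a larger union than $\mathcal E$. In each surviving $e\in\mathcal E$ choose a vertex $y_e$ that is private in the new family, with $y_e=x_e$ whenever $x_e\notin e'$. The sets $e-y_e$ are distinct: if $y_e\ne x_e$, then $e-y_e$ contains $x_e$, which lies in no other member of $\mathcal E$. Since the new family is not good, $e'-z=e-y_e$ for some $e$. But then $e'$ contains no private vertex of any other member of $\mathcal E$. So nothing was deleted, and $y_e$ is private in $\mathcal E$. This proves the claim.

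In particular, no edge contains two exposed vertices. Replacing $e$ by $e-y+z$ will be called an \emph{exchange}. It only renames a private vertex, so the family remains optimal.

A \emph{blossom} at an exposed vertex $q_0$ consists of a $(k-2)$-set $K$ and an odd cycle $q_0q_1\dots q_{2s}$ of vertices outside $K$, with $s\ge1$, subject to two conditions:
\begin{enumerate}
\item any two consecutive vertices of the cycle form an edge of $H$ with $K$;
\item for $1\le j\le s$, the edge $K+q_{2j-1}+q_{2j}$ belongs to $\mathcal E$, and $q_{2j-1},q_{2j}$ are private.
\end{enumerate}
By rotating the cycle we can expose any one of its vertices, keeping the family optimal. Choose an optimal $\mathcal E$ together with as many blossoms as possible, at distinct exposed vertices and using disjoint sets of members of $\mathcal E$. We show that every exposed vertex then has a blossom.

Suppose that $z$ has none. Grow a tree on a vertex set $Z$, starting from $Z=\{z\}$, by the following rule. Suppose that $u\in Z$, that $e\in\mathcal E$ is used neither by a blossom nor by the tree so far, and that $e-y+u$ is an edge of $H$ for a private vertex $y$ of $e$. Then add $y$ to $Z$, and join it to $u$ by a tree edge with \emph{label} $C_y=e-y$. Continue as long as possible. All labels are disjoint from $Z$.

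Assume first that every edge of $H$ meeting $Z$ is a label plus a vertex of $Z$. Take an edge $e$ containing $z$. Whenever $T_e$ misses $C_y$, it contains $y$, because $C_y+y\ne e$. Replace $T_e\cap Z$ by one vertex from each missed label. The result is a transversal of $H$ of size at most $\ell$, a contradiction.

So there are $u_0\in Z$ and an edge $e'\ni u_0$ such that $e'-u_0$ is not a label. Exchanges along the tree path from $z$ to $u_0$ give an optimal family $\mathcal E'$ with the same blossoms, in which $u_0$ is exposed. In $\mathcal E'$, each label forms a member with the end of its tree edge that is farther from $u_0$, and that end is private. By the claim, $e'=e-y+u_0$ with $e\in\mathcal E'$ and $y$ private. The member $e$ is not used by a blossom: otherwise $e'$ contains a vertex of its cycle, and after a rotation $e'$ contains two exposed vertices. Since the tree cannot be extended, $e$ is used by the tree.

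Thus $e=C_s+u_s$ for a tree path $u_0u_1\dots u_s$ with labels $C_1,\dots,C_s$. Put $y_s=y$. As $e'-u_0$ is not a label, $y_s\in C_s$. With $K=C_s-y_s$ we have $e'=K+u_0+u_s$. Exchange $e$ for $e'$, exposing $y_s$. If $s>1$, apply the claim to $y_s$ and the edge $C_s+u_{s-1}$. The only member containing $u_{s-1}$ is $C_{s-1}+u_{s-1}$, so $C_{s-1}=K+y_{s-1}$ with $y_{s-1}$ private. The corresponding exchange exposes $y_{s-1}$. Continuing in this way, we find $C_j=K+y_j$ for every $j$, with $y_j$ private in $\mathcal E'$. Then $K$ and $u_0y_1u_1\dots y_su_s$ form an additional blossom of $\mathcal E'$, contrary to our choice. Hence every exposed vertex has a blossom.

We now divide $\mathcal E$ into \emph{blocks}, each with a \emph{kernel} and a \emph{petal}.
\begin{itemize}
\item A member $e$ outside the blossoms is a block with kernel $e-x_e$ and petal $\{x_e\}$. It supplies the single set $e-x_e$.
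\item A blossom is a block with kernel $K$ and petal $\{q_0,\dots,q_{2s}\}$. It supplies the $s+1$ sets $K+q_0,\dots,K+q_s$.
\end{itemize}
The petals are disjoint from each other and from all kernels, and together with the kernels they cover $V(H)$. The supplied sets $A_1,\dots,A_m$ are distinct $(k-1)$-sets. A blossom contributes $s+1$ to $m$ and puts $s+1$ petal vertices into $\bigcup A_i$. Therefore $m+|\bigcup A_i|\ge n$.

To define $B_i$, take a member $e$ of the block that supplies $A_i$, and delete all petal vertices from $T_e$. What remains misses $A_i$. For each $A_j\ne A_i$ that it misses, add one vertex of $A_j\setminus A_i$. If such an $A_j$ comes from a certain block, then $T_e$ misses the kernel of that block. So $T_e$ meets the edges of the block other than $e$, including all edges along the cycle of a blossom, inside the petal. Covering a cycle of length $2s+1$ takes $s+1$ vertices, and covering all but one of its edges takes $s$. Thus for each block we added no more vertices than we deleted from its petal. Padding with new vertices gives an $\ell$-set $B_i$ that misses $A_i$ and meets every other $A_j$.
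\end{proof}

For $k=2$ we have $m\le\ell+1$, and Theorem~\ref{thm:reduction} recovers the bound of Erd\H{o}s and Gallai.

\section{Stability of Set-Pair Systems}\label{sec:stability}

Let $a\ge2$ and $b\ge a/2$ be integers. An \emph{$(a,b)$-system} is a set-pair system in which $|A_i|=a$ and $b_i:=|B_i|$ satisfies $b/2\le b_i\le b$ for every $i$. Fix one, and put
\[
S_i=A_i\cup B_i,\qquad \delta=1-\sum_i w_i,\qquad h=\delta\binom{a+b}{a}.
\]
Any family of pairs of total weight $O(\delta)$ has $O(h)$ members. Let $d_A(v)$ and $d_B(v)$ count the sets $A_i$ and $B_i$, respectively, that contain $v$. In this section the constants in $O(\cdot)$ are absolute, and $o(\cdot)$ refers to $a\to\infty$, uniformly in $b$ and in the system.

Call pairs $i$ and $j$ \emph{adjacent} if $A_j=A_i-v+y$ for some $v\in A_i$ and $y\notin A_i$. Then $y\in B_i$, since $A_j$ meets $B_i$. So the number $\deg(i)$ of pairs adjacent to $i$ is at most $ab_i$. Let $\phi_i=1-\deg(i)/(ab_i)$. Our first lemma says that absent neighbors cause deficiency.

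\begin{lemma}\label{lem:swap}
We have $\sum_i w_i\phi_i\le567\delta$, and hence $\sum_i\phi_i=O(h)$.
\end{lemma}

\begin{proof}
Order the vertices at random. An \emph{inversion} of $i$ is a pair $(v,y)\in A_i\times B_i$ with $v$ before $y$. Let $E_i(v,y)$ be the event that $(v,y)$ is the only inversion of $i$. It says that $S_i$ appears in the order $B_i-y,\ v,\ y,\ A_i-v$, and it has probability $w_i/(ab_i)$. Call the triple $(i,v,y)$ \emph{vacant} if $A_i-v+y$ is none of the sets $A_j$. Let $M$ count the vacant triples whose events occur, and put $\mu=\mathbb EM=\sum w_i\phi_i$.

Fix a vacant triple, and condition on an ordering of $S_i$ for which $E_i(v,y)$ holds. Let
\[
J=\{j: A_i\cap B_j=\{v\},\ A_j\cap B_i=\{y\}\}.
\]
For $j\in J$ we have $A_j\cap S_i\subseteq A_i-v+y$ and $B_j\cap S_i\subseteq B_i-y+v$. Hence the \emph{outer pairs} $(A_j\setminus S_i,B_j\setminus S_i)$, $j\in J$, form a set-pair system. Their weights $w_j^*$ sum to at most $1$.

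If $E_j$ occurs, then any vertex of $A_i\cap B_j$ and any vertex of $A_j\cap B_i$ form an inversion of $i$, so $j\in J$. Moreover $(B_i-y+v)\cup B_j$ then precedes $(A_i-v+y)\cup A_j$. If the outer pair of $j$ has sizes $(a',b')$, the conditional probability of this is $w_j^*$ times
\[
\binom{a+b_i}{a}\binom{a'+b'}{a'}\Big/\binom{a+b_i+a'+b'}{a+a'}\ \le\ \frac1{1+r_1+r_2}.
\]
Here we kept three consecutive terms of Vandermonde's identity, and
\[
r_1=\frac{b_i}{a+1}\cdot\frac{a'}{b'+1},\qquad r_2=\frac{a}{b_i+1}\cdot\frac{b'}{a'+1}.
\]
Since the triple is vacant, $a'\ge1$. If $b'=0$ then $r_1\ge1/8$, and otherwise $r_1r_2\ge1/16$. In both cases the factor is at most $8/9$. Let $\Omega$ be the event, of probability $\delta$, that no $E_j$ occurs. We have shown that $\mathbb P(\Omega\mid E_i(v,y))\ge1/9$, so $\mathbb E[M\mathbf 1_\Omega]\ge\mu/9$.

Next we bound $\mathbb EM^2$. Suppose that $E_i(v,y)$ and $E_j(v',y')$ both occur, with $i\ne j$. A vertex of $A_i\cap B_j$ and a vertex of $A_j\cap B_i$ form an inversion of $i$ or of $j$. So either $v\in B_j$ and $y\in A_j$, in which case we say that $j$ is \emph{under} $i$, or the same holds with the roles reversed. In particular $v\ne v'$ and $y\ne y'$.

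Given $E_i(v,y)$, it follows that at most one $j$ under $i$ has $y'=v$, and at most one has $v'=y$. For any other $j$ under $i$, the four vertices appear in the order $v,v',y',y$. Then $v',y'\notin S_i$, the index $j$ lies in $J$, and its outer pair has exactly one inversion. The last event has conditional probability at most $w_j^*$. So the expected number of $j$ under $i$ is at most $3$. Thus $\mathbb E\binom M2\le3\mu$ and $\mathbb EM^2\le7\mu$. By the Cauchy--Schwarz inequality, $(\mu/9)^2\le7\mu\delta$.
\end{proof}

\begin{lemma}\label{lem:core}
There is a set $S$ such that $S_i=S$ for all but $O(a^2bh)$ pairs, and either $S=\emptyset$ or the pairs with $S_i=S$ have total weight more than $1/2$.
\end{lemma}

\begin{proof}
Call $i$ \emph{full} if $\phi_i=0$. Otherwise $\phi_i\ge1/(ab)$, so only $O(abh)$ pairs are not full. Let $i$ be full and $A_j=A_i-v+y$. Then $B_j$ meets $A_i$ and all the sets $A_i-v+y'$ with $y'\in B_i-y$. Hence $S_j\supseteq S_i$. In particular, adjacent full pairs have $S_i=S_j$.

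For a set $U$, view the full pairs with $S_i=U$ as a set $I_U$ of vertices of the Johnson graph on the $a$-subsets of $U$. Every edge of that graph leaving $I_U$ leads to a pair that is not full. The least positive Laplacian eigenvalue of this Johnson graph is $|U|$, so a set $I$ of at most half its vertices has at least $|U||I|/2\ge b|I|/4$ edges leaving it (see~\cite{BH}). Each pair has at most $ab$ neighbors. Therefore the sets $I_U$ with $|I_U|\le\frac12\binom{|U|}{a}$ have total size $O(a^2bh)$. Any other $I_U$ has weight more than $1/2$, so there is at most one. Let $S$ be its set $U$ if it exists, and let $S=\emptyset$ otherwise.
\end{proof}

We call $S$ the \emph{core} of the system, and we call a vertex $v$ \emph{rare} if $d_A(v)\le\sqrt a$.

\begin{lemma}\label{lem:frequent}
\begin{enumerate}
\item[(i)] At most $O(a^2h)$ vertices of $\bigcup A_i$ lie outside $S$.
\item[(ii)] At most $o(h)$ vertices outside $S$ are not rare.
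\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:core} gives
\begin{equation}\label{eq:outside}
\sum_{v\notin S}d_A(v)=O(a^3bh).
\end{equation}
If $v\in A_i$, then at most $b_i$ neighbors $j$ of $i$ have $v\notin A_j$. So if $A_i$ contains a vertex with $d_A(v)\le ab/8$, then $\deg(i)\le ab/8+b_i$ and $\phi_i\ge1/4$. By Lemma~\ref{lem:swap}, such pairs have total weight $O(\delta)$. Hence $O(ah)$ vertices satisfy $1\le d_A(v)\le ab/8$. With \eqref{eq:outside} this proves (i).

For (ii), let $a$ be large. By \eqref{eq:outside}, only $O(h/a)$ vertices outside $S$ have $d_A(v)>a^4b$.

Suppose next that $a^{3/2}<d_A(v)\le a^4b$. We claim that the average of $\phi_i$ over the pairs with $v\in A_i$ is at least $1/4$. In the adjacency graph on these pairs, $i$ has degree at least $\frac{ab}2(1-\phi_i-1/a)$. If the claim fails, the average degree is at least $ab/4$, so some subgraph has minimum degree at least $ab/8$. Start at a pair $i_0$ of this subgraph and take four steps, each removing a vertex of $A_{i_0}$ and adding a vertex not in $A_{i_0}$. Each step has at least $ab/8-3a-3b\ge ab/9$ choices, and each endpoint is reached at most $(4!)^2$ times. So $d_A(v)\ge(ab/9)^4/576>a^4b$, a contradiction. Summing the claim over these vertices gives $\sum d_A(v)\le4a\sum\phi_i=O(ah)$. Hence there are $O(h/\sqrt a)$ of them.

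For the remaining degrees we use a variant of the sampling argument in~\cite{IKLLS}. Let $X=\{v:d_A(v)\le a^{3/2}\}$, $\rho_i=|A_i\cap X|$ and $I=\{i:\rho_i\ge1\}$. By the first paragraph, $I$ has weight $O(\delta)$. Greedily partition $I$ into at most $a^{5/2}$ classes, in each of which the sets $A_i\cap X$ are disjoint. Keep one class $I'$ and all pairs outside $I$, and for each $i\in I'$ identify the vertices of $A_i\cap X$ with one another. The result is a set-pair system. No weight has decreased, and since $b_i\ge a/4$, the weight of $i\in I'$ has grown by a factor of at least $(5/4)^{\rho_i-1}$. Theorem~\ref{thm:bollobas} gives
\[
\sum_{i\in I'}w_i(5/4)^{\rho_i-1}\le\delta+\sum_{i\in I}w_i=O(\delta).
\]
Summing over the classes, $\sum_{i\in I}(5/4)^{\rho_i}=O(a^{5/2}h)$. Since $\rho_i\le a$, we have $\rho_i\le20\ln a+a^{-3}(5/4)^{\rho_i}$. Thus $\sum\rho_i=O(h\log a)$, and only $O(h\log a/\sqrt a)$ vertices of $X$ are not rare.
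\end{proof}

Rare vertices have to be counted with the right constant. We adapt the notion of a free vertex, and the estimate for conflicting pairs, from \cite[Section~2]{IKLLS}. Let $a$ be large and fix a linear order $\prec$ of the pairs. A rare vertex $v$ is \emph{free in $i$} in either of the following cases:
\begin{itemize}
\item $v\in B_i$, and $j\prec i$ whenever $v\in A_j$;
\item $v\in A_i$, $d_B(v)\le ba^{-1/4}$, and $i\prec j$ whenever $v\in B_j$.
\end{itemize}
Let $\alpha_i$ and $\beta_i$ be the numbers of vertices of $A_i$ and of $B_i$ that are free in $i$. The \emph{load} of a set $F\subseteq S_i$ is $|F\cap A_i|+\frac ab|F\cap B_i|$. If the free vertices of $i$ have load at most $a^{1/8}$, let $F_i$ consist of all of them. Otherwise call $i$ \emph{crowded}, and let $F_i$ be a set of free vertices with load between $a^{1/8}-2$ and $a^{1/8}$, chosen to meet $A_i$ if $\alpha_i\ge1$.

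Let $z_i$ be the load of $F_i$, and let $w_i'$ be the weight of $(A_i',B_i')=(A_i\setminus F_i,B_i\setminus F_i)$. Note that $|A_i'|\ge a/2$ and $|B_i'|\ge b/3$. So each deletion from $A_i$ multiplies the weight by at least $1+b/(3a)\ge7/6$, and each deletion from $B_i$ multiplies it by at least $1+a/(2b)\ge(7/6)^{a/b}$. Therefore
\begin{equation}\label{eq:growth}
w_i'\ge(7/6)^{z_i}w_i\ge(1+z_i/7)w_i.
\end{equation}

\begin{lemma}\label{lem:free}
For every order $\prec$ we have $\sum_i(w_i'-w_i)\le(1+o(1))\delta$.
\end{lemma}

\begin{proof}
Let $E_i'$ be the event that $B_i'$ precedes $A_i'$ in a random ordering of the vertices. For $i\prec j$, fix $u\in B_i\cap A_j$ and $v\in A_i\cap B_j$. The vertex $u$ is free in neither pair. So on $E_i'\cap E_j'$ it follows $B_j'$ and precedes $A_i'$. We split this event into two parts.

If $v$ precedes $u$, then $v\in F_i\cap A_i$. In this case $B_i'\cup B_j'$ precedes $A_i'$, which has probability at most $w_i'$, and $u$ is the last vertex of $B_j'+u$. By symmetry among the vertices of $B_j'+u$, this part has probability at most $3w_i'/b$.

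If $v$ follows $u$, then $v\in F_j\cap B_j$. In this case $B_j'$ precedes $(A_j'+v)\cup A_i'$, which has probability at most $w_j'(a+1)/|B_j'|$, and $u$ is the first vertex of $A_i'+u$. By symmetry again, this part has probability at most $12w_j'/b$.

A given $i$ has a nonempty first part with at most $|F_i\cap A_i|\,ba^{-1/4}$ indices $j$. A given $j$ has a nonempty second part with at most $|F_j\cap B_j|\sqrt a$ indices $i$. Thus
\[
1\ge\sum_iw_i'-\sum_{i\prec j}\mathbb P(E_i'\cap E_j')\ge\sum_iw_i'-12a^{-1/4}\sum_iz_iw_i'.
\]
By \eqref{eq:growth}, $z_iw_i'\le(7+z_i)(w_i'-w_i)$. Since $z_i\le a^{1/8}$, it follows that
\[
\delta\ge\bigl(1-O(a^{-1/8})\bigr)\sum_i(w_i'-w_i).\qedhere
\]
\end{proof}

We will take $\prec$ uniformly at random. If $v$ is rare and $d_B(v)\le ba^{-1/4}$, then its expected contributions to $\sum\alpha_i$ and $\sum\beta_i$ are, respectively,
\begin{equation}\label{eq:expect}
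\frac{d_A(v)}{d_B(v)+1}\qquad\text{and}\qquad\frac{d_B(v)}{d_A(v)+1}.
\end{equation}
For any other rare vertex the second formula still holds, and its value is at least $4b/a$ when $a$ is large.

We can now show that each vertex beyond the first $a+b$ costs at least one pair in Bollob\'as's bound. Gy\'arf\'as and Lehel~\cite{GL} proved an inequality of this kind for $\tau$-critical graphs, and an asymptotic bound for $a\ge b$ appears in~\cite{IKLLS}.

\begin{theorem}\label{thm:ordersize}
There is an $a_0$ such that the following holds for all $a\ge a_0$ and $b\ge1.1a$. Every set-pair system with $m$ pairs, all having $|A_i|=a$ and $|B_i|=b$, satisfies
\[
m+\Bigl|\bigcup_iA_i\Bigr|\le\binom{a+b}{a}+a+b .
\]
\end{theorem}

\begin{proof}
Here $h=\binom{a+b}a-m$ and $|S|\le a+b$, so it suffices to show that at most $h$ vertices of $\bigcup A_i$ lie outside $S$. Put $\lambda=b/a$. We claim that
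\[
w_i'/w_i\ge1+\lambda\alpha_i+\beta_i/\lambda .
\]
If $i$ is not crowded, delete the free vertices of $A_i$ first. This gives
\[
w_i'/w_i\ge(1+\lambda)^{\alpha_i}\Bigl(1+\frac{1-\alpha_i/a}{\lambda}\Bigr)^{\beta_i},
\]
which is enough because $(1+\lambda)^{\alpha_i}(1-\alpha_i/a)\ge1$. If $i$ is crowded, the ratio is at least $(7/6)^{a^{1/8}-3}$, and at least $1+\lambda$ times this when $\alpha_i\ge1$. This is enough because $\alpha_i\le a$ and $\beta_i/\lambda\le a$.

By Lemma~\ref{lem:free}, $\sum(\lambda\alpha_i+\beta_i/\lambda)\le(1+o(1))h$. Take expectations over $\prec$. By \eqref{eq:expect}, a rare vertex of $\bigcup A_i$ contributes either at least $4$, or
\[
\frac{\lambda d_A}{d_B+1}+\frac{d_B}{\lambda(d_A+1)},\qquad\text{where } d_A\ge1.
\]
This is at least $\lambda$ if $d_B=0$, and equals $(\lambda+1/\lambda)/2>1.004$ if $d_A=d_B=1$. In all other cases it is at least $2/\sqrt3$, by the inequality of arithmetic and geometric means. So $\bigcup A_i$ has at most $(1+o(1))h/1.004$ rare vertices, and Lemma~\ref{lem:frequent}(ii) finishes the proof.
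\end{proof}

The theorem fails for $a=b$. Start from all ordered partitions $(A,B)$ of a $(2a-2)$-set into halves, and replace each by $(A+x,B+y)$ and $(A+y,B+x)$ with its own new vertices $x,y$ (compare~\cite{NP}). The left side is then $4\binom{2a-2}{a-1}+2a-2$, which is too large. So when $\ell$ is close to $k$, or smaller, we will use criticality in a different way.

\section{The Maximum Order}\label{sec:main}

\begin{theorem}\label{thm:main}
There is a constant $k_0$ such that $v_{\max}(k,\ell+1)=f(k,\ell)$ for all $k\ge k_0$ and all $\ell\ge1$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:existence} gives the lower bound. Let $H$ be a $k$-uniform $\tau$-critical hypergraph of order $n$ with $\tau(H)=\ell+1$ and without isolated vertices.

If $\ell>1.1k$, Theorems~\ref{thm:reduction} and~\ref{thm:ordersize} give $n\le\binom{k+\ell-1}{k-1}+k+\ell-1=f(k,\ell)$. If $\ell=1$ and $H$ has $m$ edges, then the sets $T_e$ are $m$ distinct singletons and each edge contains $m-1$ of them. So $n\le m+m(k-m+1)\le(k+2)^2/4$. From now on let $2\le\ell\le1.1k$.

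Put $g=g_{p^*}=\max_pg_p$. We will use the estimate
\begin{equation}\label{eq:g}
g\ge\frac{k}{6\ell}\binom{k+\ell}{\ell}.
\end{equation}
For $k\le4\ell$ it follows from $g_1=\frac k{k+\ell}\binom{k+\ell}\ell$. For $k>4\ell$ take $p=\lfloor k/(2\ell)\rfloor\ge k/(3\ell)$, and note that $\binom{k+\ell-p}{\ell}\ge(1-p\ell/k)\binom{k+\ell}{\ell}$.

In each edge of $H$ mark one vertex whose degree is largest in that edge. In every $T_e$, replace each vertex of degree one by the marked vertex of its edge. The new $T_e$ is still a minimum transversal of $H-e$. Let $P=\bigcup_eT_e$ and $p_e=|e\setminus P|$. The pairs
\[
(A_e,B_e)=(T_e,\ e\cap P)
\]
form a set-pair system with weights $w_e=\binom{k+\ell-p_e}{\ell}^{-1}$, and $gw_e\ge p_e$ by the definition of $g$.

Call $e$ \emph{short} if $p_e>k/2$, and \emph{long} otherwise. If a vertex of $P$ has degree one, then its whole edge consists of vertices of degree one and meets $P$ only in the marked vertex. So that edge is short. The long edges give an $(a,b)$-system with $a=\ell$ and $b=k$, and all notation from Section~\ref{sec:stability} now refers to this system. Define
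\[
D=g-\sum_{e\text{ long}}p_e=g\delta+\sum_{e\text{ long}}(gw_e-p_e).
\]
Theorem~\ref{thm:bollobas} and \eqref{eq:g} give
\begin{equation}\label{eq:D}
\sum_{e\text{ short}}gw_e\le g\delta\le D\qquad\text{and}\qquad h\le\frac{6\ell}{k}D.
\end{equation}
We show that for large $k$,
\begin{equation}\label{eq:goal}
n\le g+|S|-D/20 .
\end{equation}

\noindent\textit{Case 1: $\ell\ge\ell_0$, where $\ell_0$ is a large absolute constant.} Here $o(\cdot)$ refers to $\ell\to\infty$. For a short edge, comparison with $g_{\lfloor k/3\rfloor}$ gives
\[
gw_e\ge\lfloor k/3\rfloor\prod_{s=1}^{\ell}\frac{2k/3+s}{k/2+s}\ge\lfloor k/3\rfloor\,1.1^\ell .
\]
By \eqref{eq:D}, the short edges cover only $o(D)$ vertices. Of the other vertices, at most $g-D$ lie outside $P$. By Lemma~\ref{lem:frequent}(ii) and \eqref{eq:D}, at most $|S|+o(D)$ vertices are not rare. It remains to bound the set $R$ of rare vertices of $P$ that lie in no short edge. Each of them has $d_B\ge2$.

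We claim that every long edge satisfies
\begin{equation}\label{eq:pay}
gw_e'-p_e\ge0.8(\alpha_e+\beta_e).
\end{equation}
If $e$ is crowded, then \eqref{eq:growth} and \eqref{eq:g} give
\[
gw_e'\ge\frac k{6\ell}(7/6)^{\ell^{1/8}-2}\ge k+\ell\ge p_e+\alpha_e+\beta_e .
\]
Otherwise put $q=p_e+\beta_e$, so that $k-q=|B_e'|\ge k/3$. Deleting the free vertices of $B_e$ first, we obtain
\[
gw_e'\ge\max\Bigl\{q,\frac k{k+\ell}\Bigr\}\Bigl(1+\frac{k-q}{\ell}\Bigr)^{\alpha_e}.
\]
The right side is at least $1.9^{\alpha_e}/2.1$ if $q=0$, at least $1.9^{\alpha_e}q$ if $1\le q\le3$, and at least $1.3^{\alpha_e}q$ if $q\ge4$. Each of these is at least $q+0.8\alpha_e$, which proves \eqref{eq:pay}.

By \eqref{eq:pay}, Lemma~\ref{lem:free} and the definition of $D$, we have $0.8\sum(\alpha_e+\beta_e)\le(1+o(1))D$. Take expectations over $\prec$. By \eqref{eq:expect}, a vertex of $R$ contributes to the sum either at least $4b/a\ge2$, or
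\[
\frac{d_A}{d_B+1}+\frac{d_B}{d_A+1}\ge\frac43 .
\]
The last inequality uses $d_B\ge2$. It is checked directly for $d_A\le1$, and follows from the inequality of arithmetic and geometric means for $d_A\ge2$. Hence $|R|\le(15/16+o(1))D$. Adding up, $n\le g+|S|-(1/16-o(1))D$, and \eqref{eq:goal} holds if $\ell_0$ is large enough.

\medskip\noindent\textit{Case 2: $2\le\ell<\ell_0$.} Now $k\to\infty$ with $\ell$ bounded. For a short edge, \eqref{eq:difference} gives
\[
\frac{p_e}{gw_e}=\frac{g_{p_e}}g\le\frac{g_{\lceil k/2\rceil}}{g_{\lfloor k/3\rfloor}}=\frac32\Bigl(\frac34\Bigr)^{\ell}+o(1)\le0.9 .
\]
By \eqref{eq:D}, the short edges contain at most $0.9D$ vertices outside $P$, and there are at most $2D/k$ of them. By Lemma~\ref{lem:frequent}(i) and \eqref{eq:D}, $|P\setminus S|\le O(\ell^2h)+2\ell D/k=o(D)$. So $n\le|S|+o(D)+(g-D)+0.9D$, and \eqref{eq:goal} holds again.

\medskip
If $|S|\le k+\ell-p^*$, then \eqref{eq:goal} gives $n\le f(k,\ell)$. Otherwise $|S|=k+\ell-p$ with $0\le p<p^*$. By Lemma~\ref{lem:core}, the long edges with $p_e=p$ have total weight more than $1/2$. For these edges $gw_e-p_e=(g-g_p)w_e$, so $D\ge(g-g_p)/2$. For $0\le q<p^*$ we have $q<k/(\ell+1)\le k/3$, and \eqref{eq:difference} gives
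\[
g_{q+1}-g_q\ge\frac1{k+\ell-q}\binom{k+\ell-q}{2}\ge\frac k3 .
\]
Thus $D/20\ge k(p^*-p)/120\ge p^*-p$, and \eqref{eq:goal} gives $n\le g+k+\ell-p^*=f(k,\ell)$.
\end{proof}

For $t=\ell+1\ge k$ we have $p^*=1$, and we obtain the answer to Tuza's question.

\begin{corollary}
For all $t\ge k\ge k_0$, we have $v_{\max}(k,t)=\binom{k+t-2}{k-1}+k+t-2$.
\end{corollary}

Theorems~\ref{thm:dictionary}, \ref{thm:existence} and~\ref{thm:main} together settle the existence problem for uniquely saturated hypergraphs of large uniformity.

\begin{theorem}\label{thm:saturated}
Let $k_0\le k<r<n$. A primitive uniquely $K_r^{(k)}$-saturated hypergraph of order $n$ exists if and only if $n\le f(k,n-r)$.
\end{theorem}

\section{Conclusions and Future Directions}

For $k\ge k_0$ and every $\ell$, the orders of the primitive uniquely $K_{n-\ell}^{(k)}$-saturated hypergraphs form an interval, as the tables in~\cite{GHV} suggested. Its upper end is the maximum order of an arbitrary $\tau$-critical hypergraph with the same parameters, so requiring uniqueness costs nothing.

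The restriction to large $k$ is needed only for the upper bound. The constant $k_0$ can be computed from the proof, but it is very large and we have not tried to estimate it. Since Theorem~\ref{thm:existence} holds for all $k\ge4$, a positive answer to the following question would extend Theorem~\ref{thm:saturated} to all these uniformities.

\begin{question}
Is $v_{\max}(k,\ell+1)=f(k,\ell)$ for all $k\ge4$ and $\ell\ge1$?
\end{question}

The proof of Theorem~\ref{thm:ordersize} works with $1.1$ replaced by any fixed constant larger than $1$. On the other hand, the example following it extends to $b=a+c\sqrt a$ for small $c>0$.

\begin{question}
Is there a constant $C$ such that the inequality of Theorem~\ref{thm:ordersize} holds whenever $b\ge a+C\sqrt a$?
\end{question}

\end{document}
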